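# A short proof of the error theorem for the multi-scale decreasing step method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of García Trillos's theorem on the strong rate and the limit error distribution of the multi-scale decreasing step algorithm. The effective solution and the normalized error together form a Markov chain, and the limit law can be read from the mean and covariance of one step of that chain. No central limit theorem for the ergodic estimator is needed. The published statement requires three corrections, which we make and show by counterexamples to be necessary.

*AMS subject classifications.* Primary 60H35; secondary 65C30.

*Key words.* Multi-scale system, decreasing step, diffusion approximation, limit distribution.

## 1. Introduction

Let $W$ and $\tilde W$ be independent Brownian motions, and let $(X^\varepsilon,Y^\varepsilon)$, with values in $\mathbb R^{d_x}\times\mathbb R^{d_y}$, solve

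$$dX^\varepsilon=f(X^\varepsilon,Y^\varepsilon)\,dt+g(X^\varepsilon,Y^\varepsilon)\,dW,\qquad dY^\varepsilon=\varepsilon^{-1}b(X^\varepsilon,Y^\varepsilon)\,dt+\varepsilon^{-1/2}\sigma(X^\varepsilon,Y^\varepsilon)\,d\tilde W .$$

Put $a=\sigma\sigma^*$ and $h=gg^*$. With $x$ frozen, the fast equation has generator $\mathcal L^x=\frac12a(x,y):\partial_y^2+b(x,y)\cdot\partial_y$. Let $\mu^x$ be its invariant law, let $F$ and $H$ be the $\mu^x$-averages of $f$ and $h$, and let $G$ be the Cholesky factor of $H$. Under suitable conditions [Pardoux and Veretennikov (2003)], $X^\varepsilon$ converges in law to the solution of the *effective equation*

$$dX_t=F(X_t)\,dt+G(X_t)\,dW_t,\qquad X_0=x_0. \tag{1}$$

E, Liu and Vanden-Eijnden (2005) analyzed schemes for (1) that estimate the averages at every step by simulating the fast equation. García Trillos (2015), cited below as [GT], combined this idea with the decreasing step estimator of Lamberton and Pagès (2002), obtaining the *MsDS algorithm*. The main result of [GT], Theorem 2.1, gives its strong rate and the limit law of its error.

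The proof in [GT] is the only one we know. It expands the estimator to high order, following Lemaire (2005), couples the estimator with Gaussian variables, and carries the coupling through a perturbation analysis of the Cholesky algorithm. It then establishes the joint convergence of six auxiliary processes and concludes with the stability theory for SDEs of Kurtz and Protter (1991) and Jacod and Protter (1998).

We avoid all of these steps. On the time grid, the pair (solution, normalized error) is a Markov chain. By the classical diffusion approximation theorem, its limit is determined by two moments of one increment. We therefore need only the bias and covariance of the estimator, together with a moment bound, and one telescoping identity gives all three. The same approximation theorem supplies the ergodic properties of the fast scheme.

The tools are not new. Telescoping a solution of the Poisson equation is the method of Lamberton and Pagès (2002) and of Mattingly, Stuart and Tretyakov (2010), who also work with four derivatives. The separation of bias from sampling error appears in E, Liu and Vanden-Eijnden (2005). Diffusion approximation of normalized errors is standard in stochastic approximation [Benveniste, Métivier and Priouret (1990)]. Kelly and Vanden-Eijnden (2016) study fluctuations of multi-scale schemes as $\varepsilon\to0$ through a formal generator computation.

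The theorem cannot be proved exactly as printed in [GT]. It omits a regularity assumption that its proof uses, a logarithm at one parameter value, and two drift terms. Remark 2.2 lists these changes.

### 1.1. Outline of the paper

Section 2 defines the algorithm and states the theorem. Section 3 treats the fast equation and its discretization, and Section 4 proves the theorem. Section 5 and the Appendix contain the counterexamples and are not used in the proof.

## 2. The MsDS algorithm

Fix $0<\theta<1$ and $\gamma_0,M_1,T>0$. Let

$$\gamma_k=\gamma_0k^{-\theta},\qquad \Gamma_k=\gamma_1+\dots+\gamma_k,\qquad M=M(n)=\lceil M_1n^{1/(1-\theta)}\rceil .$$

Given independent standard Gaussian vectors $U_k$, set $Y_0^x=y_0$ and

$$Y_k^x=Y^x_{k-1}+\gamma_kb(x,Y^x_{k-1})+\sqrt{\gamma_k}\,\sigma(x,Y^x_{k-1})U_k .$$

The laws considered below depend on $\sigma$ only through $a$, so we take $\sigma=a^{1/2}$. With $\psi=(f,h)$, the estimators are

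$$(\tilde F^n,\tilde H^n)(x)=\frac1{\Gamma_M}\sum_{k=1}^M\gamma_k\psi(x,Y^x_{k-1}),$$

and $\tilde G^n$ is the Cholesky factor of $\tilde H^n$.

The slow step is $\delta=\tau/n$ for a fixed $\tau>0$, and $t_k=k\delta$. (Both $\tau=T$ and $\tau=1$ occur in [GT], whose limit equations are written for $\tau=1$.) Let $(\tilde F^n_k,\tilde G^n_k)_{k\ge0}$ be independent copies of the estimators, independent of $W$. The scheme starts at $x_0$ and is given by

$$\tilde X^n_t=\tilde X^n_{t_k}+\tilde F^n_k(\tilde X^n_{t_k})(t-t_k)+\tilde G^n_k(\tilde X^n_{t_k})(W_t-W_{t_k}),\qquad t_k\le t\le t_{k+1}.$$

The bias of the estimators will be of order $\omega_n=S_n/\Gamma_M$, where $S_n=\sum_{k\le M}\gamma_k^2$. Comparing sums with integrals gives

$$\Gamma_M\sim C_0n,\qquad
\omega_n\ \begin{cases}\sim C_1n^{-\theta/(1-\theta)},&\theta<1/2,\\ \sim\gamma_0M_1^{-1/2}n^{-1}\log n,&\theta=1/2,\\ \asymp n^{-1},&\theta>1/2,\end{cases} \tag{2}$$

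with $C_0=\gamma_0M_1^{1-\theta}/(1-\theta)$ and $C_1=\gamma_0M_1^{-\theta}(1-\theta)/(1-2\theta)$.

### 2.1. Standing hypotheses and main result

Constants $K,c>0$ may change from line to line but never depend on $x$, $k$ or $n$. Let $\mathcal P$ be the class of continuous functions $w(x,y)$ with $|w(x,y)|\le K(1+|y|)^K$. For $w\in\mathcal P$ write $\bar w(x)=\int w(x,y)\mu^x(dy)$, so that $\bar\psi=(F,H)$.

**Hypothesis $(\mathcal H_{s.s.})$.** The functions $\psi$, $\partial_x\psi$ and $\partial_y^j\psi$, $j\le3$, belong to $\mathcal P$. Either $h\equiv0$ or $h\ge cI$.

**Hypothesis $(\mathcal H_{f.s.})$.** The functions $a,b,\partial_xa,\partial_xb$ belong to $\mathcal P$, and

$$cI\le a\le KI,\qquad |b|\le K(1+|y|),\qquad b\cdot y\le K-c|y|^2 .$$

**Hypothesis $(\mathcal H_\phi)$.** The Poisson equation $\mathcal L^x\phi=\psi-\bar\psi$ has a solution with $\partial_y^j\phi\in\mathcal P$ for $0\le j\le4$.

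The first two hypotheses are weaker than their namesakes in [GT]. The third is weaker than the regularity that [GT] asserts in Proposition 3.14 and then uses. Proposition 3.3 below proves it when $a$ and $b$ have three $y$-derivatives in $\mathcal P$.

The limit equations involve the functions

$$v=\tfrac12\partial_y^2\phi\cdot(b\otimes b)+\tfrac12\partial_y^3\phi\cdot(b\otimes a)+\tfrac18\partial_y^4\phi\cdot(a\otimes a),\qquad \Phi=C_0^{-1}\,\overline{\partial_y\phi\;a\;\partial_y\phi^*},$$

$$R=\begin{cases}C_1\bar v,&\theta=1/3,\\0,&\theta>1/3,\end{cases}\qquad
\kappa(x)=\frac1{C_0}\sum_{k\ge1}\gamma_k\big(\bar\psi(x)-\mathbb E\psi(x,Y^x_{k-1})\big)\quad(\theta>1/2).$$

Convergence of the series is part of Proposition 4.1. Subscripts $F$ and $H$ select the blocks corresponding to $f$ and $h$.

Let $G^l$ be the $l$th column of $G$. When $h\ge cI$, let $J^l(x)$ be the derivative at $H(x)$ of the map sending a matrix to the $l$th column of its Cholesky factor. Put $R_{G^l}=J^lR_H$ and $\Phi_{G^l}=J^l\Phi_HJ^{l*}$.

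In the theorem, $\Rightarrow$ denotes convergence in law in $C([0,T])$, and $B$ is a Brownian motion independent of $W$. All coefficients are evaluated at $X_t$, and $\zeta_0=0$.

**Theorem 2.1.** *Assume $(\mathcal H_{s.s.})$, $(\mathcal H_{f.s.})$ and $(\mathcal H_\phi)$, and let $n\ge2$.*

*(i) ODE with random coefficients ($g\equiv0$).*

*(a) (Strong convergence.) If $\theta\ne1/2$, then*
$$\mathbb E\sup_{t\le T}|X_t-\tilde X^n_t|^2\le Kn^{-2[(1-\theta)\wedge\theta]/(1-\theta)} .$$
*If $\theta=1/2$, the bound is $Kn^{-2}\log^2n$.*

*(b) (Limit distribution.) If $\theta>1/2$, then $n(X-\tilde X^n)\Rightarrow\zeta$, where*
$$d\zeta=\big(DF\,\zeta+\tfrac\tau2DF\,F+\kappa_F\big)dt+(\tau\Phi_F)^{1/2}dB. \tag{3}$$
*If $\theta=1/2$, then $\omega_n^{-1}(X-\tilde X^n)\Rightarrow\zeta$, where*
$$d\zeta=(DF\,\zeta+\bar v_F)\,dt. \tag{4}$$

*(ii) Full SDE case ($h\ge cI$).*

*(a) (Strong convergence.)*
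$$\mathbb E\sup_{t\le T}|X_t-\tilde X^n_t|^2\le Kn^{-[(1-\theta)\wedge2\theta]/(1-\theta)} .$$

*(b) (Limit distribution.) If $\theta\ge1/3$, then $\sqrt n(X-\tilde X^n)\Rightarrow\zeta$, where*
$$d\zeta=(DF\,\zeta+R_F)\,dt+\sum_l(DG^l\zeta+R_{G^l})\,dW^l+\Sigma^{1/2}dB, \tag{5}$$
$$\Sigma=\sum_l\big(\tfrac\tau2DG^l\,H\,(DG^l)^*+\Phi_{G^l}\big).$$

**Remark 2.2.** Our $v$ is the function $\bar v^{4,r^y}$ of [GT]. The last term of (5) combines the two terms driven by $B^2$ and $B^3$ in [GT, Theorem 4.12]. The extra assumption $r^y\ge7$ made there for the limit laws is not needed. The remaining differences are the following corrections.

1. Hypothesis $(\mathcal H_\phi)$ is explicit. In [GT], $a$ and $b$ are only assumed continuous in $y$. In that generality all four assertions fail, for every $\theta$ (see the Appendix).
2. In case (i) with $\theta=1/2$, [GT] states an error of order $1/n$. The true order can be $n^{-1}\log n$ (Section 5).
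3. The drifts $\kappa_F$ in (3) and $R_F$ in (5) are absent from the limit equations of [GT]. Both can be nonzero (Section 5), the second only when $\theta=1/3$.

## 3. Preliminaries

We write $\|\cdot\|_p$ for the $L^p$ norm, with $p\ge2$. For martingale differences $\nu_k$, the inequalities of Burkholder and Minkowski give

$$\Big\|\max_m\Big|\sum_{k\le m}\nu_k\Big|\Big\|_p^2\le K_p\sum_k\|\nu_k\|_p^2. \tag{6}$$

We also use an elementary fact: if $u_n(z_n)\to u(z)$ whenever $z_n\to z$, then $u$ is continuous and $u_n\to u$ locally uniformly.

### 3.1. Diffusion approximation

**Theorem 3.1** [Stroock and Varadhan (1979), Theorem 11.2.3; for unequal steps, Ethier and Kurtz (1986), Theorem 7.4.1]. *Let $\beta$ and $\alpha\ge0$ be continuous, and suppose that the martingale problem for $\beta\cdot\nabla+\frac12\alpha:\nabla^2$ is well posed. Let $(Z^n_k)_k$ be Markov chains with deterministic starting points $Z_0^n\to z_0$. Let $\delta^n_k>0$ satisfy $\sum_k\delta_k^n=\infty$ and $\sup_k\delta^n_k\to0$. Suppose that, given $Z^n_{k-1}=z$, the increment $I=Z^n_k-z$ satisfies*

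$$\mathbb EI/\delta^n_k\to\beta(z),\qquad \mathbb E[II^*]/\delta^n_k\to\alpha(z),\qquad \mathbb E|I|^4/\delta^n_k\to0, \tag{7}$$

*uniformly in $k$ and locally uniformly in $z$. Then the step process that moves to $Z_k^n$ at time $\delta^n_1+\dots+\delta^n_k$ converges in law to the diffusion started at $z_0$.*

### 3.2. Ergodic average and Poisson equation

Under $(\mathcal H_{f.s.})$ the martingale problem for $\mathcal L^x$ is well posed. Its solution depends continuously on the starting point and, for locally uniform convergence, on the coefficients [Stroock and Varadhan (1979), Theorems 10.2.2 and 11.1.4]. Let $P^x_t$ be its semigroup, acting on the variable $y$. The three results of this subsection are of a standard kind; compare Pardoux and Veretennikov (2001, 2003).

**Lemma 3.2.** *Assume $(\mathcal H_{f.s.})$. The invariant law $\mu^x$ exists and is unique. For $w\in\mathcal P$, the function $P^x_tw$ is continuous in $(x,y)$, the function $\bar w$ is bounded and continuous, and*
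$$|P^x_tw-\bar w(x)|\le Ke^{-ct}(1+|y|)^K. \tag{8}$$

*Proof.* For an integer $p\ge1$, the function $V=(1+|y|^2)^p$ satisfies
$$\mathcal L^xV\le K-cV, \tag{9}$$
so $P^x_tV\le e^{-ct}V+K$.

For each $r$, the Harnack inequality of Krylov and Safonov (1981) gives $u(1,y)\ge c_ru(\frac12,0)$ for $|y|\le r$ and every nonnegative solution of $\partial_tu=\mathcal L^xu$. The constant depends only on $r$, the dimension, the ellipticity constants and a local bound on $b$. Apply this to $u=P_t\chi$, with $0\le\chi\in C_c^\infty$, for smooth bounded approximations of the coefficients. Passing to the limit gives $P^x_1(y,\cdot)\ge c_rP^x_{1/2}(0,\cdot)$ for $|y|\le r$.

By Harris's theorem [Hairer and Mattingly (2011)], this drift bound and this minorization imply that there is a unique invariant law and that $|P_t^xw-\bar w(x)|\le Ke^{-ct}V$ whenever $|w|\le V$. The constants depend only on those in the two bounds, hence not on $x$. The drift bound also gives $\mu^x(V)\le K$.

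Continuity of $P_t^xw$ follows from continuous dependence and the moment bounds. It passes to $\bar w$ by (8). ∎

**Proposition 3.3.** *Assume $(\mathcal H_{s.s.})$ and $(\mathcal H_{f.s.})$. If $\partial_y^ja,\partial_y^jb\in\mathcal P$ for $j\le3$, then $(\mathcal H_\phi)$ holds.*

*Proof.* We use Schauder theory in the following form [Gilbarg and Trudinger (2001), Theorems 6.13 and 6.17 and Problem 6.1]. Let $L$ be uniformly elliptic on the unit ball, with no zero-order term and with coefficients bounded in $C^3$. The Dirichlet problem with a $C^3$ source and continuous boundary data has a classical solution $u$, and
$$\|u\|_{C^{4,1/2}(B_{1/2})}\le K\big(\|u\|_{C^0(B_1)}+\|Lu\|_{C^3(B_1)}\big),$$
where $K$ depends only on the dimension and the bounds on $L$.

By Lemma 3.2, $\phi=-\int_0^\infty(P_t^x\psi-\bar\psi)\,dt$ belongs to $\mathcal P$ and satisfies $P_t^x\phi-\phi=\int_0^tP^x_s(\psi-\bar\psi)\,ds$. On any ball, solve $\mathcal L^xu=\psi-\bar\psi$ with boundary values $\phi$. Along the diffusion stopped on leaving the ball, $u-\phi$ is a bounded martingale with terminal value zero. Hence $u=\phi$.

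Now rescale the ball with center $y$ and radius $(1+|y|)^{-m}$ to unit size. For a large fixed $m$, the rescaled coefficients are bounded in $C^3$ uniformly in $(x,y)$. The estimate above then bounds the local $C^{4,1/2}$ norm of $\phi(x,\cdot)$ by $K(1+|y|)^K$. Since $\phi$ is jointly continuous, the Arzelà–Ascoli theorem shows that its first four $y$-derivatives are too. ∎

**Lemma 3.4.** *Under the three hypotheses, $F$, $H$ and $G$ are bounded and have bounded continuous first derivatives.*

*Proof.* Integrate the Poisson equation at $x$ against $\mu^{x'}$, and use $\int\mathcal L^{x'}\phi(x,\cdot)\,d\mu^{x'}=0$. This gives the usual perturbation identity
$$\bar\psi(x')-\bar\psi(x)=\int\big[\psi(x',\cdot)-\psi(x,\cdot)-(\mathcal L^{x'}-\mathcal L^x)\phi(x,\cdot)\big]\,d\mu^{x'} .$$
By Lemma 3.2, $\mu^{x'}\to\mu^x$ weakly, with bounded moments, as $x'\to x$. Hence $D\bar\psi=\bar w$ for
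$$w=\partial_x\psi-\tfrac12\partial_xa:\partial_y^2\phi-\partial_xb\cdot\partial_y\phi\in\mathcal P,$$
and $\bar w$ is bounded and continuous. If $h\ge cI$, then $H$ takes values in a compact set of positive definite matrices, near which the Cholesky map is smooth. ∎

### 3.3. Decreasing step Euler algorithm

Only $(\mathcal H_{f.s.})$ is needed in this subsection. Fix $(x,y)$, put $\xi_t=y+tb(x,y)+\sigma(x,y)\tilde W_t$, and let $A$ be the constant-coefficient generator of $\xi$. If $\partial^j_yu\in\mathcal P$ for $0\le j\le4$, two applications of Dynkin's formula give

$$\mathbb Eu(x,\xi_\gamma)=u+\gamma\mathcal L^xu+\gamma^2v_\gamma[u],\qquad v_\gamma[u](x,y)=\int_0^1(1-s)\,\mathbb EA^2u(x,\xi_{s\gamma})\,ds. \tag{10}$$

The function $v_\gamma[u](x,y)$ is continuous in $(\gamma,x,y)$ and bounded by $K(1+|y|)^K$ for $0\le\gamma\le\gamma_0$. Expanding $\frac12A^2$ shows that $v_0[\phi]=v$.

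**Lemma 3.5.** *For every $p$, $\sup_{x,k}\|Y_k^x\|_p<\infty$.*

*Proof.* Take $V$ as in (9). The operator $A^2$ contains only derivatives of order at least two, and its coefficients are $O(1+|y|^2)$. Thus $|v_\gamma[V]|\le KV$. By (9) and (10),
$$\mathbb EV(Y^x_k)\le(1-c\gamma_k+K\gamma_k^2)\,\mathbb EV(Y^x_{k-1})+K\gamma_k .$$
For large $k$ the first factor lies in $[0,1-c\gamma_k/2]$, and induction gives the bound. ∎

The next lemma compares the scheme with the diffusion on a time window. This is a classical device. For related results see Basak, Hu and Wei (1997), Lamberton and Pagès (2002) and, with rates, Pagès and Panloup (2023).

**Lemma 3.6.** *Let $w\in\mathcal P$ and $x_n\to x$, and write $Y^n=Y^{x_n}$.*

*(i) If $\Gamma_{k_n}-\Gamma_{j_n}\to\infty$, then $\mathbb E[w(x_n,Y^n_{k_n})\mid Y^n_{j_n}]\to\bar w(x)$ in $L^2$.*

*(ii) If $0\le\eta_k\le K\gamma_k$ and $s_n=\sum_{k\le M(n)}\eta_k\to\infty$, then $s_n^{-1}\sum_{k\le M(n)}\eta_kw(x_n,Y^n_{k-1})\to\bar w(x)$ in $L^2$.*

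*Proof.* By the moment bounds and the local uniform continuity of $w$, we may replace $w(x_n,\cdot)$ by a continuous truncation of $w(x,\cdot)$. So assume that $w=w(y)$ is bounded and that $\bar w(x)=0$.

(i) Fix $t>0$, and let $i_n$ be the last index with $\Gamma_{i_n}\le\Gamma_{k_n}-t$. Then $i_n\to\infty$, $\Gamma_{k_n}-\Gamma_{i_n}\to t$, and eventually $i_n\ge j_n$.

The scheme restarted at index $i_n$ satisfies (7) with $\beta=b(x,\cdot)$ and $\alpha=a(x,\cdot)$. By Theorem 3.1, applied to every convergent sequence of starting points, the transition expectations $y\mapsto\mathbb E[w(Y^n_{k_n})\mid Y^n_{i_n}=y]$ converge locally uniformly to $P^x_tw$. The Markov property, Lemma 3.5 and (8) now give
$$\limsup_n\big\|\mathbb E[w(Y^n_{k_n})\mid Y^n_{j_n}]\big\|_2\le\limsup_n\|P_t^xw(Y^n_{i_n})\|_2\le Ke^{-ct}.$$
Let $t\to\infty$.

(ii) The second moment of the average is $s_n^{-2}\sum_{j,k}\eta_j\eta_k\mathbb E[w(Y^n_{j-1})w(Y^n_{k-1})]$. Since (i) holds for arbitrary sequences, these expectations tend to zero uniformly over pairs with $|\Gamma_{k-1}-\Gamma_{j-1}|\ge\sqrt{s_n}$. The remaining pairs have total weight $\sum\eta_j\eta_k\le Ks_n(1+\sqrt{s_n})=o(s_n^2)$. ∎

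## 4. Convergence results for the MsDS algorithm

The three hypotheses are in force throughout this section.

### 4.1. Bias and covariance of the estimators

Put $\Delta^n=(\Delta^n_F,\Delta^n_H)=(F-\tilde F^n,H-\tilde H^n)$ and $\Delta^n_{G^l}=G^l-(\tilde G^n)^l$.

**Proposition 4.1.** *For all $x$ and $p$,*
$$|\mathbb E\Delta^n(x)|\le K\omega_n,\qquad\|\Delta^n(x)\|_p\le K_p(n^{-1/2}+\omega_n). \tag{11}$$
*Moreover, whenever $x_n\to x$:*

*(i) if $\theta\le1/2$, then $\omega_n^{-1}\mathbb E\Delta^n(x_n)\to\bar v(x)$;*

*(ii) if $\theta>1/2$, then $n\,\mathbb E\Delta^n(x_n)\to\kappa(x)$;*

*(iii) if $\theta\ge1/3$, then $\sqrt n\,\mathbb E\Delta^n(x_n)\to R(x)$ and $n\operatorname{Cov}\Delta^n(x_n)\to\Phi(x)$.*

*Proof.* We omit the slow variable and write $v_\gamma=v_\gamma[\phi]$. Let $\nu_k=\phi(Y_k)-\mathbb E[\phi(Y_k)\mid Y_{k-1}]$. By (10) and the Poisson equation,
$$\phi(Y_k)-\phi(Y_{k-1})=\nu_k+\gamma_k\big(\psi(Y_{k-1})-\bar\psi\big)+\gamma_k^2v_{\gamma_k}(Y_{k-1}).$$
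Summing over $k\le M$ gives
$$\Gamma_M\Delta^n=N+\Lambda,\qquad N=\sum_{k\le M}\nu_k,\qquad\Lambda=\phi(y_0)-\phi(Y_M)+\sum_{k\le M}\gamma_k^2v_{\gamma_k}(Y_{k-1}). \tag{12}$$
By Taylor's formula and Lemma 3.5,
$$\|\nu_k-\sqrt{\gamma_k}\,(\partial_y\phi\,\sigma)(Y_{k-1})U_k\|_p\le K\gamma_k. \tag{13}$$
We have $\mathbb EN=0$, and (6) and (13) give $\|N\|_p\le K\sqrt{\Gamma_M}$. Also $\|\Lambda\|_p\le K(1+S_n)\le KS_n$. This proves (11).

(i) Here $S_n\to\infty$. By continuity and Lemma 3.5, $(v_{\gamma_k}-v)(x_n,Y^{x_n}_{k-1})\to0$ in $L^2$ as $k\to\infty$, uniformly in $n$. Lemma 3.6(ii) with $\eta_k=\gamma_k^2$ therefore gives
$$\Lambda/S_n\to\bar v(x)\quad\text{in }L^2. \tag{14}$$
Take expectations.

(ii) Here $\sum\gamma_k^2<\infty$. Each function $x\mapsto\mathbb Ev_{\gamma_k}(x,Y^x_{k-1})$ is continuous, and these functions are uniformly bounded. By dominated convergence and Lemma 3.6(i) with $j_n=0$,
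$$\mathbb E\Lambda\to\phi(x,y_0)-\bar\phi(x)+\sum_{k\ge1}\gamma_k^2\,\mathbb Ev_{\gamma_k}(x,Y^x_{k-1}).$$
This holds along any sequence $M\to\infty$. By (12), $\mathbb E\Lambda$ is the $M$th partial sum of the series defining $C_0\kappa$. Taking $x_n=x$ shows that the series converges and that the limit above is $C_0\kappa(x)$. Divide by $\Gamma_M/n\to C_0$.

(iii) The limit of the mean follows from (2), (11) and (i). By orthogonality, (13) and Lemma 3.6(ii) with $\eta_k=\gamma_k$,
$$\frac{\mathbb E[NN^*]}{\Gamma_M}=\frac1{\Gamma_M}\sum_{k\le M}\gamma_k\Big(\mathbb E(\partial_y\phi\,a\,\partial_y\phi^*)(Y_{k-1})+O(\sqrt{\gamma_k})\Big)\to C_0\Phi(x).$$
It remains to see that $\|\Lambda-\mathbb E\Lambda\|_2=o(\sqrt n)$. For $\theta>1/3$ this holds because $S_n=o(\sqrt n)$. For $\theta=1/3$ we have $S_n\asymp\sqrt n$, and it follows from (14). ∎

**Corollary 4.2.** *In the full SDE case, $\|\Delta^n_{G^l}(x)\|_p\le K_p(n^{-1/2}+\omega_n)$. Assertion (iii) holds for $\Delta^n_{G^l}$, with limits $R_{G^l}$ and $\Phi_{G^l}$.*

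*Proof.* The matrix $\tilde H^n$ is positive definite, and
$$|\Delta^n_{G^l}-J^l\Delta^n_H|\le K|\Delta^n_H|^2 .$$
For small $|\Delta_H^n|$ this is Taylor's formula near the relatively compact range of $H$. Otherwise it follows from $|\tilde G^n|^2\le K|\tilde H^n|$. By (11), the right-hand side is $O((n^{-1/2}+\omega_n)^2)$ in every $L^p$, which is $O(1/n)$ when $\theta\ge1/3$. ∎

### 4.2. Strong convergence

Write $\|Z\|_{*,p}=\|\sup_{t\le T}|Z_t|\|_p$. By (2), both parts (a) of Theorem 2.1 are the case $p=2$ of the next statement.

**Proposition 4.3.** *For every $p\ge2$, $\|X-\tilde X^n\|_{*,p}\le K_p(n^{-1/2}+\omega_n)$. If $g\equiv0$, the bound is $K_p\omega_n$.*

*Proof.* Use the filtration generated by $W$ and by the $k$th copy of the estimators from time $t_k$ on. That copy is independent of everything that determines $\tilde X^n_{t_k}$. So the bounds of Section 4.1 apply conditionally, with $x=\tilde X^n_{t_k}$.

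For $Q\in\{F,G^1,\dots,G^{d_x}\}$, let $\Delta_{Q,k}$ be the error of the $k$th estimator at $\tilde X^n_{t_k}$. For $t_k\le s<t_{k+1}$ put
$$\rho^Q_s=Q(\tilde X^n_s)-Q(\tilde X^n_{t_k})+\Delta_{Q,k}.$$
The integrands in the equation for $X-\tilde X^n$ are $Q(X_s)-Q(\tilde X^n_s)+\rho_s^Q$. Since $Q$ is Lipschitz, the Burkholder–Davis–Gundy and Gronwall inequalities give
$$\|X-\tilde X^n\|_{*,p}\le K\Big\|\int_0^\cdot\rho^F_s\,ds+\sum_l\int_0^\cdot\rho^{G^l}_s\,dW^l_s\Big\|_{*,p}.$$
The estimators are bounded in $L^p$, so $\|\tilde X^n_s-\tilde X^n_{t_k}\|_p\le Kn^{-1/2}$. Hence $\|\rho^Q_s\|_p\le K(n^{-1/2}+\omega_n)$, which proves the first claim.

If $g\equiv0$, then $\|\tilde X^n_s-\tilde X^n_{t_k}\|_p\le K/n\le K\omega_n$. Split $\Delta_{F,k}$ into its conditional mean given the earlier copies, which is $O(\omega_n)$, and a martingale difference. By (6) and (11), the martingale differences contribute at most $K\delta\sqrt n\,(n^{-1/2}+\omega_n)\le K\omega_n$. ∎

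### 4.3. Limit distribution

*Proof of Theorem 2.1, parts (b).* Let $r_n$ be the normalization in the statement, namely $n$, $\omega_n^{-1}$ or $\sqrt n$, and put $\zeta^n=r_n(X-\tilde X^n)$. Since $\tilde X^n=X-\zeta^n/r_n$ and each step uses fresh noise, $(X_{t_k},\zeta^n_{t_k})_{k\ge0}$ is a time-homogeneous Markov chain started at $(x_0,0)$.

We apply Theorem 3.1 to this chain. The proposed limit is (1) together with (3), (4) or (5). Its coefficients are continuous, equation (1) is Lipschitz, and the second equation is affine in $\zeta$ with bounded coefficients. Strong existence and pathwise uniqueness follow, so the martingale problem is well posed.

(a) *One step.* Start the chain at $(x,z)$, and put $x'=x-z/r_n$. For $s\le\delta$,
$$\zeta^n_s-z=\int_0^se^F_u\,du+\sum_l\int_0^se^{G^l}_u\,dW^l_u,$$
where
$$e^Q_s=r_n\big(Q(X_s)-Q(x)\big)+r_n\big(Q(x)-Q(x')\big)+r_n\Delta^n_Q(x'). \tag{15}$$
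In the SDE case $\|e^Q_s\|_4\le K(1+|z|)$. In the ODE case $\|e^F_s\|_4\le K(\sqrt n+|z|)$ and there is no stochastic integral. In both cases,
$$\mathbb E\sup_{s\le\delta}|(X_s,\zeta^n_s)-(x,z)|^4\le K(1+|z|^4)\,\delta^2. \tag{16}$$
This gives the third condition in (7). We check the first two along starting points $(x_n,z_n)\to(x,z)$. Then $x_n'\to x$, and the middle term of (15) tends to $DQ(x)z$. In (b) and (c), limiting coefficients are evaluated at $x$.

(b) *Full SDE case.* We have $\|X_s-x_n-G(x_n)W_s\|_4\le K\delta$, and $DQ$ is bounded and continuous. Hence, uniformly in $s\le\delta$,
$$e^Q_s=DQ\,\big(z+G\sqrt n\,W_s\big)+\sqrt n\,\Delta^n_Q(x'_n)+o(1)\quad\text{in }L^2 .$$
The estimator is independent of $W$, and $\delta^{-1}\int_0^\delta ns\,ds=\tau/2$. Proposition 4.1(iii) and Corollary 4.2 therefore give
$$\mathbb Ee^Q_s\to DQ\,z+R_Q\ \text{ uniformly in }s,\qquad\frac1\delta\int_0^\delta\operatorname{Cov}(e^Q_s)\,ds\to\frac\tau2DQ\,H\,DQ^*+\Phi_Q .$$

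Let $I$ be the increment of the pair. Its $ds$-integrals are $O(\delta)$ in $L^2$, so they do not affect the limit of $\mathbb E[II^*]/\delta$. By Itô's isometry,
$$\frac{\mathbb EI}\delta\to\begin{pmatrix}F\\DF\,z+R_F\end{pmatrix},\qquad
\frac{\mathbb E[II^*]}\delta\to\sum_l\begin{pmatrix}G^l\\DG^lz+R_{G^l}\end{pmatrix}^{\otimes2}+\begin{pmatrix}0&0\\0&\Sigma\end{pmatrix}.$$
These are the drift and diffusion matrix of the system (1), (5).

(c) *ODE case.* The increment of $X$ is deterministic and equals $\delta F+o(\delta)$. Integrating (15) gives
$$\frac{\zeta^n_\delta-z_n}\delta=\frac{\tau r_n}{2n}DF\,F+DF\,z+r_n\Delta^n_F(x'_n)+o(1),$$
with a deterministic $o(1)$. In particular,
$$\delta^{-1}\operatorname{Cov}(\zeta^n_\delta)=\tau(r_n/n)^2\,n\operatorname{Cov}\Delta^n_F(x_n').$$
Since $\mathbb EI=O(\delta)$, the covariance may replace the second moment in (7).

If $\theta>1/2$, then $r_n=n$, and parts (ii) and (iii) of Proposition 4.1 give the coefficients of (3). If $\theta=1/2$, then $r_n/n\to0$, and parts (i) and (iii) give those of (4).

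(d) *Between grid points.* Theorem 3.1 now gives the convergence of the step process. By Proposition 4.3, $\|\zeta^n\|_{*,4}\le K$. Summing (16) over the $O(1/\delta)$ steps shows that the uniform distance on $[0,T]$ between $\zeta^n$ and its step process has fourth moment $O(\delta)$. Hence $\zeta^n\Rightarrow\zeta$. ∎

## 5. A toy problem

Take $d_x=d_y=1$, $a=2$, $b=-y$ and $T=\tau=1$, so that $\mu^x$ is the standard Gaussian law. Let $f=f(y)$ be a polynomial and let $g$ be constant. All hypotheses of [GT] hold, as does $(\mathcal H_\phi)$. The error $X_1-\tilde X^n_1$ is the average of $n$ independent copies of $\Delta^n_F$.

First let $f=y$, $g=0$, $y_0\neq0$ and $\theta>1/2$. Then $F=0$ and
$$\sum_{k\le M}\gamma_k\mathbb EY_{k-1}=y_0-\mathbb EY_M\to y_0 .$$
Thus $\kappa_F=-y_0/C_0$, and the limit of $n(X_1-\tilde X^n_1)$ has this nonzero mean. The limit stated in [GT] is centered.

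Next let $f=y^2$. Then $\phi_F=v_F=-y^2/2$ and $\bar v_F=-1/2$, so $\mathbb E(X_1-\tilde X^n_1)\sim-\omega_n/2$.

- For $g=0$ and $\theta=1/2$, the mean square error is at least $cn^{-2}\log^2n$ for large $n$. By (4), $n(X_1-\tilde X^n_1)\to-\infty$ in probability.
- For $g=1$ and $\theta=1/3$, equation (5) gives $\zeta_t=-C_1t/2$. The equation stated in [GT] gives $\zeta=0$.

## Appendix: Continuity of the fast coefficients is not enough

Take $d_x=d_y=1$, $b=-y$, $f=y^2$, $y_0=0$, $T=\tau=1$, and $g\equiv0$ or $g\equiv1$. Let $\mathcal U$ be the set of bounded, uniformly continuous functions $a(y)$ with $\inf a>0$, equipped with the supremum norm. Every $a\in\mathcal U$ satisfies the hypotheses printed in [GT].

**Proposition A.1.** *For every $\theta$ and every positive sequence $\eta_n\to0$, there is $a\in\mathcal U$ for which $\mathbb E(X_1-\tilde X^n_1)$ is not $O(\eta_n)$.*

The variance of $X_1-\tilde X^n_1$ is $O(1/n)$. The choice $\eta_n=1/\log(n+1)$ therefore rules out both the strong rates and the tightness of the normalized errors.

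*Proof.* Every chain in this proof has the form $Y_k=(1-\gamma_k)Y_{k-1}+\sqrt{\gamma_k}\,\nu_k$, with martingale differences $\nu_k$ bounded in each $L^p$. Unrolling the recursion and using (6) bounds $\|Y_k\|_p^2$ by a multiple of the variance of the scheme with $a\equiv1$. By Lemma 3.5, all moments are therefore bounded.

The invariant density is proportional to $a(y)^{-1}\exp(-\int_0^y2u\,a(u)^{-1}du)$. Let $m(a)$ be its second moment, and let $m_n(a)=\mathbb E\tilde F^n$. Both are continuous on $\mathcal U$, and $\mathbb E(X_1-\tilde X^n_1)=m(a)-m_n(a)$.

Suppose that the proposition is false. By Baire's theorem there are a constant $K$ and a ball in $\mathcal U$, with center $a_0$, on which $|m-m_n|\le K\eta_n$ for all $n$. For small $\rho\ge0$, this ball contains
$$a_\lambda(y)=a_0(y)(1+\rho\sin\lambda y)$$
for every $\lambda$. We let $\lambda\to\infty$ with $n$ fixed.

Put $s=\sqrt{1-\rho^2}$. Then $1/a_\lambda\to1/(sa_0)$ weak-$*$ in $L^\infty$, so the formula for the density gives $m(a_\lambda)\to m(sa_0)$.

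For the scheme, the law of $Y_1$ is Gaussian and does not depend on $\lambda$. Each later transition density is bounded and depends on $\lambda$ only through the periodic phase $\lambda y$. By induction, using periodic averaging and Scheffé's lemma, the density of $Y_k$ converges in $L^1$ to that of
$$Y'_k=(1-\gamma_k)Y'_{k-1}+\sqrt{\gamma_ka_0(Y'_{k-1})(1+\rho\sin\Theta_k)}\;U_k,\qquad Y'_0=0.$$
Here $\Theta_1=0$, and the other $\Theta_k$ are uniform on $[0,2\pi]$ and independent of each other and of the $U_k$. Hence $m_n(a_\lambda)\to m_n'$, the mean of the estimator built from $Y'$.

The increments of $Y'$ have the same conditional mean and variance as those of the scheme for $a_0$. The proof of Lemma 3.6 uses nothing else about the scheme apart from moment bounds, so $m'_n\to m(a_0)$.

Since $|m(sa_0)-m_n'|\le K\eta_n$, we conclude that $m(sa_0)=m(a_0)$ for all $s\le1$ close to $1$. The function $s\mapsto m(sa_0)$ is analytic on $(0,\infty)$, so it is constant. However, integrating $\mathcal Ly^2=sa_0-2y^2$ against the invariant law gives $0<m(sa_0)\le s\sup a_0/2$. Letting $s\to0$ gives a contradiction. ∎
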